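# Kinks and Curved Dislocations in Multilattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We rigorously describe dislocations that are not straight, for nonlinear many-body energies on three-dimensional multilattices. We prove that the strain of any kink on a stable dislocation decays exactly like $|x|^{-2}$, with a leading term given by linearised Cauchy–Born elasticity. Stable kinks and corners can be assembled into stable curved lines and loops. Nondegenerate kinks form pairs of every large width $d$, whose enthalpy under a small load $\tau$ is $E-\Gamma/(2d)-f\tau d$ up to explicit errors. This derives the Seeger–Schiller square-root law for kink pairs from an atomistic model. We verify the hypotheses in two families of models. In an anti-plane model we also prove the law for the minimax barrier over all glide paths.

## 1. Introduction

In silicon, in bcc metals and in many compounds, a dislocation under low stress does not advance as a straight line. A short segment moves into the next Peierls valley, and the two *kinks* that bound it then travel apart. The classical description of this process [22, 13, 14] uses linear elasticity to assign to a kink pair of width $d$ under the load $\tau$ the enthalpy
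$$E-\frac{\Gamma}{2d}-f\tau d,\qquad\text{with maximum}\qquad E-\sqrt{2\Gamma f\tau}. \tag{1.1}$$
Here $E$ is the energy of two isolated kinks, $\Gamma$ is a line tension coefficient and $f\tau$ is the Peach–Koehler force. Formula (1.1) is used to extract kink energies from atomistic simulations [20] and enters dislocation mobility laws [21].

The rigorous nonlinear atomistic theory has so far concerned straight dislocations. Far-field decay was established by Ehrlacher, Ortner and Shapeev [12] (see also [8]) and extended to multilattices by Olson, Ortner, Wang and Zhang [19], which is our starting point. Higher-order expansions are given in [9, 23]. Stable parallel screw dislocations are constructed in anti-plane models in [15, 16, 1]. In all these works the displacement is constant along the line, so the problem is two-dimensional. For curved lines, Conti, Garroni and Ortiz [11] derive the line tension limit of a harmonic lattice model with discrete slip, of the type introduced in [3]. That limit retains the leading logarithmic energy and does not resolve individual kinks.

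In the present work we treat the three-dimensional nonlinear problem. We determine the far-field of a kink, construct curved dislocations and loops as stable equilibria, and prove (1.1) with error estimates. To our knowledge these are the first results of this kind for a nonlinear atomistic model. For a general potential we assume that the elementary cores exist, as is done in [12, 16, 19]. In two families of models we prove that they do.

It is not evident that linear elasticity predicts the correct constant $\Gamma$. Each kink acts on the other inside the dislocation core, where there is no reason for the linear elastic field to be accurate even at leading order. We use a nonlinear form of Betti's reciprocity to move the interaction to a slab between the kinks, in which the core makes a lower-order contribution.

The main tool is a Green's function estimate for crystals containing any stable defect whose energy grows at most like a surface. Its proof adapts the large-scale regularity method of homogenisation [6, 4], which was applied to localised defects in [7]. It leads to a gluing theorem for infinitely many cores, in the spirit of shadowing lemmas [2]. The closest earlier result of this type is [16], where finitely many parallel screw dislocations are glued, with constants depending on their number.

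### 1.1. Outline

Section 2 describes the model and states the main results. Section 3 deduces the square-root law and presents the examples. Concluding remarks follow in Section 4. The proofs are given in Sections 5–7 and the appendix.

### 1.2. Notation

We write $\lesssim$ for $\le C$, where $C$ is independent of lattice sites, scales, $d$ and $\tau$. The $\ell^2$ norm and inner product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\|\cdot\|_X$ is the $\ell^2$ norm over a set $X$. The lattice cube of centre $x$ and half-side $t$ is $Q_t(x)$, and $Q_t=Q_t(0)$. Forward differences are denoted by $\partial$. We set
$$\langle x\rangle=2+|x|,\qquad x'=(x_1,x_2),\qquad r(x)=\langle x'\rangle .$$
The symbol $\sum_{x'}$ denotes a sum over one cross-section $\{x_3=\text{const}\}$.

## 2. Model Problem and Main Results

### 2.1. Kinematics

We label the cells of the multilattice by $x\in\mathbb Z^3$ and the species by $\alpha\in\{0,\dots,S-1\}$. A displacement is a family of maps $u_\alpha:\mathbb Z^3\to\mathbb R^n$. Usually $n=3$, while $n=1$ in anti-plane models.

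The interaction range $\mathcal R$ is a finite set of triples $(\rho\alpha\beta)$ with $\rho\in\mathbb Z^3$. It contains all $(e_i\alpha\alpha)$, and all $(0\alpha\beta)$ with $\alpha\ne\beta$. We put
$$Du(x)=\big(u_\beta(x+\rho)-u_\alpha(x)\big)_{(\rho\alpha\beta)\in\mathcal R}\in\mathbb G:=(\mathbb R^n)^{\mathcal R},$$
and write $D^*$ for the adjoint of $D$. A field of the form $Du$ is a *strain*, with *potential* $u$. Pointwise limits of strains are strains. The homogeneous strains form the space
$$\mathbb G_{\rm hom}=\big\{(\mathsf F\rho+p_\beta-p_\alpha)_{(\rho\alpha\beta)}:\ \mathsf F\in\mathbb R^{n\times3},\ p_\alpha\in\mathbb R^n\big\}.$$

Let $\mathcal H$ be the Hilbert space of square-summable strains. We will use the Poincaré inequality $\inf_{c\in\mathbb R^n}\|u-c\|_{Q_t}\lesssim t\|Du\|_{Q_t}$. Together with a cut-off, it shows that the strains of finitely supported displacements are dense in $\mathcal H$.

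### 2.2. Energy

The energy is formally $\sum_xV(Du(x))$, where $V\in C^4(\mathbb G)$. An *equilibrium* is a bounded strain $g$ with $D^*\nabla V(g)=0$.

A bounded field $A$ of symmetric matrices on $\mathbb G$ is *$\gamma$-coercive* if $\langle Ah,h\rangle\ge\gamma\|h\|^2$ for all $h\in\mathcal H$. An equilibrium $g$ is *$\gamma$-stable* if $\nabla^2V(g)$ is $\gamma$-coercive, and *stable* if this holds for some $\gamma>0$. It is *nondegenerate* if the form $\langle\nabla^2V(g)\cdot,\cdot\rangle$ defines an invertible operator on $\mathcal H$. Its *index* is the Morse index of this form. Note that stability is tested with three-dimensional perturbations, even for a straight dislocation.

We suppose that the perfect crystal is a stress-free equilibrium, that is, $\nabla V(0)\perp\mathbb G_{\rm hom}$. Subtracting the affine part of $V$ then changes neither the forces nor the energy differences below.

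**Assumption 1.** $V(0)=0$, $\nabla V(0)=0$, and $A_0:=\nabla^2V(0)$ is $\gamma_0$-coercive for some $\gamma_0>0$.

### 2.3. Slip Invariance and Function Spaces

The glide plane is spanned by $e_1$ and $e_3$, and $b\ne0$ is the Burgers vector. The *slipped crystal* is a displacement $s$ that depends only on $x_2$, vanishes for large negative $x_2$, and equals $b$ for large positive $x_2$. Then
$$\mathsf b:=\sum_{j\in\mathbb Z}Ds(je_2)$$
is a homogeneous strain with $\mathsf F=b\otimes e_2$.

**Assumption 2.** The strain $Ds$ is an equilibrium with no excess energy and no excess stress:
$$\sum_jV(Ds(je_2))=0,\qquad \sum_j\nabla V(Ds(je_2))\perp\mathbb G_{\rm hom}. \tag{2.1}$$

This follows from the usual slip invariance. Take $s=b\,1_{x_2\ge1}$, where $b$ is a lattice vector in the glide plane with lattice coordinates $\bar b$. Slipping a strained crystal by $b+\mathsf F\bar b$ only relabels its atoms. Hence, before the normalisation of $V$,
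$$V\big(g+Ds+D(\mathsf F\bar b\,1_{x_2\ge1})\big)=V(g)$$
at every site, for all small $g\in\mathbb G_{\rm hom}$ with gradient $\mathsf F$. Taking $g=0$ and using $\nabla V(0)\cdot\mathsf b=0$ gives the first identity. Differentiating in $g$ and summing over the layers gives the second, up to the traction across the glide plane applied to $\mathsf F\bar b$. In equilibrium this traction is the same across all parallel planes, so it vanishes.

Assumptions 1 and 2 are in force throughout. For $0<\delta\le\frac12$ we define Morrey spaces $Y_\delta\subset\ell^\infty$ by
$$[g]_{x,t}=t^{-3/2}\|g\|_{Q_t(x)},\qquad \|g\|_{Y_\delta}=\sup_{x,\ t\ge1}t^\delta[g]_{x,t},\qquad Y:=Y_{1/2}.$$
Thus $g\in Y$ means that $\sum_{Q_t(x)}|g|^2\lesssim t^2$. The space $Y$ contains $\ell^2$ and every field bounded by $C\langle x_2\rangle^{-1}$.

### 2.4. Elementary Cores and the Continuum Predictor

For a subset $\Sigma$ of the glide plane, we regard $1_\Sigma$ as a function on $\mathbb Z^3$ independent of $x_2$.

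**Straight dislocations.** Let $H$ be one of the half-planes $\{x_1\le0\}$, $\{x_1\ge1\}$, $\{x_3\le0\}$, $\{x_3\ge1\}$. A *straight dislocation* is an equilibrium $g_H\in Y$, invariant under lattice translations along $\partial H$, such that $g_H-1_HDs\to0$ as the distance from $\partial H$ tends to infinity. Up to the choice of orientation, the equilibria studied in [19] are of this kind.

We fix a **stable** straight dislocation $g^0$ for $H=\{x_1\le0\}$, and put $g^j=g^0(\cdot-je_1)$.

**Kinks.** A *kink* $k^+$ and an *antikink* $k^-$ are equilibria in $Y$ whose excess strains
$$\tilde k^+=k^+-1_{x_3<0}\,g^0-1_{x_3\ge0}\,g^1,\qquad \tilde k^-=k^--1_{x_3<0}\,g^1-1_{x_3\ge0}\,g^0$$
tend to zero as $|x|\to\infty$. No rate is assumed.

**Corners.** Let $H,H'$ be two non-parallel half-planes from the list, and let $\Sigma=H\cap H'$ or $\Sigma=H\cup H'$. The plane parallel to $e_2$ that bisects $\Sigma$ separates the two arms of $\partial\Sigma$. A *corner* is an equilibrium $g_\Sigma\in Y$ such that, as $|x|\to\infty$, we have $g_\Sigma-g_H\to0$ on the side of the arm lying in $\partial H$, and $g_\Sigma-g_{H'}\to0$ on the other side.

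**The predictor.** For a unit vector $\theta$, let $\mathbb G_\theta\subset\mathbb G_{\rm hom}$ consist of the strains with $\mathsf F=a\otimes\theta$, $a\in\mathbb R^n$, and arbitrary shifts. The matrix $A_0$ is positive definite on $\mathbb G_\theta$ (Lemma 5.5). For $\sigma\in\mathbb G$, define $\hat{\mathsf K}(\theta)\sigma\in\mathbb G_\theta$ by
$$A_0\hat{\mathsf K}(\theta)\sigma-\sigma\perp\mathbb G_\theta .$$
Let $\mathsf K$ be the inverse Fourier transform of $\hat{\mathsf K}(\xi/|\xi|)$. Away from the origin it is smooth, even and homogeneous of degree $-3$.

The field $\mathsf KA_0\mathsf b$ is the linearised Cauchy–Born strain of an infinitesimal Volterra loop of unit area. The predictor for a kink is the field of a half-infinite row of such loops:
$$k^{\rm lin}(x)=\begin{cases}\ \ \int_0^\infty\mathsf K(x-te_3)A_0\mathsf b\,dt,&x_3<0,\\[2pt] -\int_{-\infty}^0\mathsf K(x-te_3)A_0\mathsf b\,dt,&x_3\ge0,\ x\ne0.\end{cases}$$
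We also define
$$\Gamma=A_0\mathsf b\cdot\mathsf K(e_3)A_0\mathsf b. \tag{2.2}$$

**The load.** Let $\mathbb G_{\rm eq}=\{\varepsilon\in\mathbb G_{\rm hom}:D^*A_0\varepsilon=0\}$ be the space of homogeneous strains with linearly relaxed shifts. Fix $\varepsilon\in\mathbb G_{\rm eq}$ and put
$$f=A_0\varepsilon\cdot\mathsf b. \tag{2.3}$$
This is the work done by the applied stress when one cell of the glide plane slips by $b$.

The implicit function theorem for the shifts gives homogeneous equilibria $\varepsilon_\tau=\tau\varepsilon+O(\tau^2)$. By Lemma 6.1, every stable equilibrium $g\in Y$ continues to a stable equilibrium $g_\tau$ with $\|g_\tau-g-\varepsilon_\tau\|_Y\lesssim|\tau|$. The enthalpy relative to the loaded straight dislocation is
$$\mathcal E_\tau(h)=\sum_x\Big(V(g^0_\tau+h)-V(g^0_\tau)-\nabla V(g^0_\tau)\cdot h\Big),\qquad h\in\mathcal H. \tag{2.4}$$
For finitely supported displacements the linear term sums to zero, so (2.4) is the continuous extension of the energy difference.

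### 2.5. Main Results

**Theorem 2.1 (Far-field of a kink).** *Every kink and antikink, stable or not, satisfies*
$$|\tilde k^\pm(x)|\lesssim\langle x\rangle^{-2},\qquad |\tilde k^\pm(x)\mp k^{\rm lin}(x)|\lesssim\frac{\log\langle x\rangle}{\langle x\rangle^2\langle x_2\rangle}\quad(x\ne0).$$
*The field $k^{\rm lin}$ is homogeneous of degree $-2$ and does not vanish identically, so the first estimate is sharp.*

*Idea of the proof.* We linearise about the straight dislocation on each side of the kink. The strength of the far-field is a telescoping sum, which Assumption 2 evaluates. See Section 6.3.

To build a kink pair we start from the superposition
$$h_d=k^++k^-(\cdot-de_3)-g^1-g^0,\qquad d\in\mathbb N .$$

**Theorem 2.2 (Kink pairs).** *Let $k^+$ and $k^-$ be nondegenerate. There are $d_0,c_0>0$ and $E\in\mathbb R$ such that the following holds for $d\ge d_0$ and $\tau^2d\le c_0$. We have $h_d\in\mathcal H$, and there is a nondegenerate equilibrium $g^0_\tau+h_{d,\tau}$ with*
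$$\|h_{d,\tau}-h_d\|\lesssim d^{-3/2}+|\tau|d^{1/2}.$$
*Its index is the sum of the indices of $k^+$ and $k^-$, which are finite. Its enthalpy is*
$$\mathcal E_\tau(h_{d,\tau})=E-\frac{\Gamma}{2d}-f\tau d+O\big(d^{-2}\log^2d+|\tau|+\tau^2d\big). \tag{2.5}$$

*Idea of the proof.* The inverse function theorem gives existence. We then test the equilibrium equation of each kink with the displacement of the other, which reduces the interaction to a sum over a slab where Theorem 2.1 applies. See Section 7.

The next result says that a field which is close to a stable equilibrium near every point is close to a stable equilibrium globally.

**Theorem 2.3 (Gluing).** *Given $\gamma,M>0$, there are $L_0,C,\gamma'>0$ with the following property. Let $L\ge L_0$ and let $\bar g:\mathbb Z^3\to\mathbb G$ satisfy $\|\bar g\|_Y\le M$. Suppose that for each $x$ there is a $\gamma$-stable equilibrium $g_x$ with*
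$$\|g_x\|_Y\le M,\qquad |\bar g-g_x|\le M/L\ \text{ on }Q_L(x).$$
*Then there is a $\gamma'$-stable equilibrium $g$ with $\|g\|_Y\le C$ and $\|g-\bar g\|_{\ell^\infty}\le C/L$.*

The field $\bar g$ need not be a strain, and the defects need not lie in one plane. We apply the theorem to two kinds of slipped region $\Sigma$.

1. **Lines.** Here $\Sigma=\{x_1\le\eta(x_3)\}$, where $\eta:\mathbb Z\to\mathbb Z$ has finitely or infinitely many jumps $\pm1$, at least $N$ apart. We assume that $k^\pm$ are stable. If the jump nearest to $x_3$ is $\eta(t)-\eta(t-1)=\pm1$, we set $\bar g(x)=k^\pm\big(x-\min\{\eta(t-1),\eta(t)\}e_1-te_3\big)$.

2. **Loops.** Here $\Sigma$ is any union of squares from the grid $\{1,\dots,N\}^2+N\mathbb Z^2$, with no chessboard pattern at any vertex. We assume that the four straight dislocations and the eight corners joining them exist and are stable. At each grid vertex the pattern is modelled by $0$, by $Ds$, or by a translated straight dislocation or corner. We let $\bar g(x)$ be the value at $x$ of the model at the vertex nearest to $(x_1,x_3)$.

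**Theorem 2.4 (Curved dislocations and loops).** *In both cases there are $N_0,C,\tau_0>0$, independent of $\Sigma$, such that for $N\ge N_0$ there is a stable equilibrium $g$ with $\|g-\bar g\|_{\ell^\infty}\le C/N$. In particular,*
$$|g-1_\Sigma Ds|\lesssim\langle\operatorname{dist}(\cdot,\partial\Sigma)\rangle^{-1}+N^{-1}.$$
*This equilibrium persists and remains stable under all loads $|\tau|\le\tau_0$.*

For example, if $\zeta$ has Lipschitz constant at most $1/N$, then $\eta(t)=\lfloor\zeta(N\lfloor t/N\rfloor)\rfloor$ is admissible and $|\eta-\zeta|\le2$. Every graph of small slope is therefore followed by a stable dislocation to within two lattice spacings.

## 3. Applications and Examples

### 3.1. The Square-Root Law

**Corollary 3.1.** *In Theorem 2.2, suppose that $\Gamma>0$ and $f>0$, and fix $d_0$ sufficiently large. As $\tau\downarrow0$,*
$$\max_{d_0\le d\le c_0\tau^{-2}}\mathcal E_\tau(h_{d,\tau})=E-\sqrt{2\Gamma f\tau}+O(\tau\log^2\tau),$$
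*and every maximiser satisfies $d=(1+o(1))\sqrt{\Gamma/(2f\tau)}$.*

*Proof.* For large $d_0$ and small $\tau$, the right side of (2.5) is at most $E-\Gamma/(4d)-f\tau d/2+C\tau$. Comparison with $d=\lfloor\tau^{-1/2}\rfloor$ shows that maximisers are of order $\tau^{-1/2}$. In that range the error in (2.5) is $O(\tau\log^2\tau)$, and it remains to maximise the explicit terms. ∎

If one of $k^\pm$ is stable and the other is an index-one state, such as the transition state for kink migration, then the equilibria in the corollary are index-one saddles.

The constant $\Gamma$ is the classical one. By Brown's formula [10, 14], the term $\Gamma/(2d)$ equals $a^2(K+K'')/(2\ell)$ in physical units. Here $a$ is the kink height, $\ell$ is the separation, and $K$ is the prelogarithmic energy factor as a function of the line direction.

### 3.2. Multilattices with a Slip Variable

Take any harmonic multilattice with coercive coefficient $A_0$, and any $b\ne0$. Following the ideas of [17, 3], add a slip variable $\phi(x)\in\mathbb R$ and set
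$$V=\tfrac12A_0(Du-\beta\phi)\cdot(Du-\beta\phi)+\frac\kappa{2\pi}(1-\cos2\pi\phi),$$
where
$$\beta\phi(x)=\sum_j\phi(x-je_2)\,D(b1_{x_2\ge1})(je_2).$$
This fits Section 2 if $\phi$ is viewed as one component of the shift of an extra species, whose other components are penalised quadratically. The slipped crystal is $(u,\phi)=(b1_{x_2\ge1},1_{x_2=0})$.

**Proposition 3.2.** *For large $\kappa$, this model satisfies Assumptions 1 and 2. It has stable straight dislocations, kinks, antikinks and corners, as well as nondegenerate kinks and antikinks of index one.*

*Proof.* Both $V$ and $\nabla V$ vanish at every site of the slipped crystal, which gives Assumption 2. For the rest we use the anti-integrable limit [5].

Let $K_0$ be the solution operator of Lemma 5.4 for the underlying harmonic crystal. Equilibria in $Y$ are the solutions of
$$Du=K_0A_0\beta\phi,\qquad \kappa\sin2\pi\phi=T\phi,\qquad T=\beta^*(A_0K_0A_0-A_0)\beta.$$
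The operator $T$ is bounded on $\ell^2$ and on $Y$. Let $\sigma:\mathbb Z^3\to\{0,\frac12,1\}$ be supported in one layer $\{x_2=\text{const}\}$. For large $\kappa$, the map
$$\phi\mapsto\sigma+\tfrac1{2\pi}\cos(2\pi\sigma)\arcsin(T\phi/\kappa)$$
is a contraction on the unit ball of $Y$ about $\sigma$. Its fixed point is $\phi_\sigma=\sigma+O(1/\kappa)$.

By uniqueness and the tail estimate (5.1), the resulting equilibrium depends on $\sigma$ continuously for pointwise convergence, and this dependence commutes with translations. By compactness, two patterns that agree on $Q_t(x)$ give equilibria whose difference at $x$ tends to zero uniformly as $t\to\infty$. Half-planes, single steps, and quadrants and their complements therefore give the cores of Section 2.4.

After eliminating the coercive $u$-block, the Hessian is $2\pi\kappa\cos(2\pi\phi_\sigma)-T$. For large $\kappa$ it is invertible, and its index is the number of sites with $\sigma=\frac12$. The choice $\sigma=0$ gives Assumption 1. A single value $\frac12$ at the step gives a kink or antikink of index one. ∎

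### 3.3. The Anti-Plane Model

Corollary 3.1 concerns one family of equilibria and does not exclude a cheaper mechanism. We can exclude one in the three-dimensional cubic version of the anti-plane models of [15, 1].

Let $n=S=b=1$, let $\mathcal R=\{e_1,e_2,e_3\}$, and take
$$V(g)=\sum_{i=1}^3\psi(g_i),\qquad\psi(t)=\tfrac12\operatorname{dist}(t,\mathbb Z)^2,\qquad\varepsilon_\tau=\tau D(x_2).$$
Then $f=1$ and $\mathsf K=-\nabla^2(4\pi|x|)^{-1}$, so $\Gamma=1/(4\pi)$. The potential has a cusp, but the straight dislocation avoids it, and (2.4) is continuous on $\mathcal H$.

A *glide path* is a continuous path in $\mathcal H$ from $0$ to a point with $\mathcal E_\tau<0$, along which $|g^0_\tau+h|\le\frac12$ on every bond that does not join the layers $x_2=0$ and $x_2=1$. Let $G$ be the Green's function of $D^*D$, and put $\mu_j=2\big(G(je_3)-G(e_2+je_3)\big)$.

**Theorem 3.3.** *As $\tau\downarrow0$,*
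$$\inf_{\text{glide paths}}\ \max\ \mathcal E_\tau=\sum_{j\ge1}j\mu_j+\frac1{24}-\sqrt{\frac\tau{2\pi}}+O(\tau).$$
*Moreover, replace $\psi$ by an even, $1$-periodic $C^4$ function that agrees with it outside a sufficiently small neighbourhood of $\frac12+\mathbb Z$ and has $\psi''(\frac12)<-2$. Then all conclusions of Proposition 3.2 hold for this model.*

The proof is in the appendix. It does not use Theorem 2.2, so it also provides an independent check of the constant in Corollary 3.1.

## 4. Conclusion

We have extended the far-field theory of [12, 19] to dislocations that vary along their line. Stable elementary cores generate stable lines and loops. Their kink pairs obey (1.1) with exactly the constants of anisotropic linear elasticity, and the structure of the cores enters only through $E$ and the error terms.

Two questions remain open for general potentials. The first is the existence of the elementary cores. The second is whether kink pairs realise the global minimax barrier, which we have proved only in the setting of Theorem 3.3.

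## 5. Proofs: The Linearised Operator

For $\sigma\in Y_\delta$, $0<p\le2$ and $t\ge1$, Hölder's inequality on dyadic shells gives
$$\sum_{|y-x|>t}\langle x-y\rangle^{-3}|\sigma(y)|^p\lesssim t^{-p\delta}\|\sigma\|_{Y_\delta}^p. \tag{5.1}$$
The sum over all $y$ is likewise $\lesssim\|\sigma\|_{Y_\delta}^p$. For a scalar function $\chi$ we use the product rule
$$D(\chi v)=\chi Dv+Z_\chi v,\qquad (Z_\chi v)_{(\rho\alpha\beta)}(x)=\big(\chi(x+\rho)-\chi(x)\big)v_\beta(x+\rho).$$

We call a coefficient field $A$ *thin* if $\|A-A_0\|_Y\le M$. Constants in this section depend on $A$ only through $M$ and the coercivity constant.

For coercive $A$, define $K_A:\ell^2\to\mathcal H$ by
$$\langle AK_A\sigma,h\rangle=\langle\sigma,h\rangle\qquad\text{for all }h\in\mathcal H.$$
This operator is bounded and self-adjoint on $\ell^2$. We write $K_0=K_{A_0}$.

### 5.1. Localisation of Stability

For $m\in\mathbb N$, let $\Pi_m$ be the Fourier projection onto $\{|\xi|\le1/m\}$. It preserves $\mathcal H$, because $\mathcal H$ is closed and translation invariant. It also commutes with $A_0$ and $K_0$.

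**Lemma 5.1.** *If $h\in\mathcal H$, then $(1-\Pi_m)h=Dv$ with $\|v\|\lesssim m\|h\|$. If $A$ is thin, then $(A-A_0)\Pi_m$ and $\Pi_m(A-A_0)$ have norm $\lesssim m^{-1/2}$ on $\ell^2$.*

*Proof.* For $h=Du$ with $u$ finitely supported, take $v=(1-\Pi_m)u$ and use $|\xi||\hat u|\lesssim|\hat h|$. The general case follows by density.

For the second claim, tile $\mathbb Z^3$ by cubes $Q$ of side $m$. The discrete Sobolev inequality gives
$$\sum_Q\sup_Q|\Pi_m\sigma|^2\lesssim m^{-3}\sum_{j\le2}m^{2j}\|\partial^j\Pi_m\sigma\|^2\lesssim m^{-3}\|\sigma\|^2.$$
Since $\|A-A_0\|_Q^2\lesssim m^2$, the bound for $(A-A_0)\Pi_m$ follows. The other operator is its adjoint. ∎

**Lemma 5.2.** *Let $A$ be thin and $0<\gamma\le\gamma_0$. There are $L,m,C$, depending only on $M$ and $\gamma$, with the following property. Let $X\subset\mathbb Z^3$, and suppose that $\langle ADv,Dv\rangle\ge\gamma\|Dv\|^2$ whenever $v$ is supported in a cube $Q_L(x)$ with $x\notin X$. Then*
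$$\langle Ah,h\rangle\ge\tfrac\gamma2\|h\|^2-C\|(1-\Pi_m)h\|^2_{X+Q_L}\qquad\text{for all }h\in\mathcal H.$$

*Proof.* Write $h=\Pi_mh+Dv$ as in Lemma 5.1. The two parts are orthogonal both in $\ell^2$ and for $A_0$. Hence
$$\langle Ah,h\rangle\ge\gamma\|\Pi_mh\|^2+\langle ADv,Dv\rangle-Cm^{-1/2}\|h\|^2.$$

Take a partition $\sum_j\chi_j^2=1$ of bounded overlap, with $\chi_j$ supported in $Q_L(x_j)$ and $|\nabla\chi_j|\lesssim1/L$. Then $\sum_j\|Z_{\chi_j}v\|^2\lesssim(m/L)^2\|h\|^2$. For $x_j\notin X$, the hypothesis applied to $\chi_jv$ gives
$$\langle A\chi_jDv,\chi_jDv\rangle\ge\gamma\|\chi_jDv\|^2-C\|Z_{\chi_j}v\|\big(\|\chi_jDv\|+\|Z_{\chi_j}v\|\big).$$
For $x_j\in X$, the left side is at least $(\gamma-C)\|\chi_jDv\|^2$. Sum over $j$, and choose first $m$ and then $L$ large. ∎

### 5.2. Green's Function

**Lemma 5.3.** *Let $A$ be thin and coercive, and let $T\ge1$. If $g$ is a strain with $D^*(Ag)=0$ on $Q_T(x)$, then $|g(x)|\lesssim[g]_{x,T}$.*

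*Proof.* Take $x=0$ and write $[\cdot]_t=[\cdot]_{0,t}$. All scales below exceed a large fixed constant.

*Step 1: Caccioppoli's inequality.* If $D^*(ADv+\sigma)=0$ on $Q_{2t}$, then
$$[Dv]_t\lesssim t^{-1}[v]_{2t}+[\sigma]_{2t}. \tag{5.2}$$
To see this, test with $\chi^2v$, where $\chi=1$ on $Q_{5t/4}$, $\chi=0$ outside $Q_{7t/4}$ and $|\nabla\chi|\lesssim1/t$. We have
$$D(\chi^2v)=\chi D(\chi v)+\chi Z_\chi v+O(t^{-2}|v|),\qquad\chi Dv=D(\chi v)-Z_\chi v,$$
and $|Dv|\lesssim|v|$, where $|v|$ is maximised over the stencil. With $\lambda=t^{-1}\|v\|_{Q_{2t}}+\|\sigma\|_{Q_{2t}}$, this gives
$$\langle AD(\chi v),D(\chi v)\rangle\lesssim\lambda\|D(\chi v)\|+\lambda^2.$$
Coercivity now yields (5.2).

*Step 2: constant coefficients.* Let $h$ be a strain with $D^*(A_0h)=0$ on $Q_{t/2}$. Its differences solve the same equation. Iterating (5.2) and applying the Sobolev inequality gives, for some $c>0$,
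$$\sup_{Q_{ct}}\big(|h|+t|\partial h|\big)\lesssim[h]_t.$$

Read off $\mathsf F$ and $p_\alpha$ from the components $(e_i00)$ and $(00\alpha)$ of $h(0)$. The resulting homogeneous strain differs from $h(0)$ by $O(t^{-1}[h]_t)$, and satisfies the linear equations defining $\mathbb G_{\rm eq}$ up to the same error. Hence there is $g''\in\mathbb G_{\rm eq}$ with
$$|g''|\lesssim[h]_t,\qquad |h(y)-g''|\lesssim\langle y\rangle t^{-1}[h]_t\quad\text{on }Q_{ct}. \tag{5.3}$$

*Step 3: one scale.* Let $\mathcal X(t)=\min_{g'\in\mathbb G_{\rm eq}}[g-g']_t$ for $t\le T$, and let $g'$ be the minimiser. Put
$$h_1=K_0\big(1_{Q_t}(A_0-A)g\big),\qquad h=g-g'-h_1.$$
Then Step 2 applies to $h$. Splitting $g=(g-g')+g'$ in the definition of $h_1$ gives $[h]_t\lesssim\mathcal X(t)+t^{-1/2}[g]_t$.

Lemma 5.1 with $m=\lceil t^{2/3}\rceil$ gives $h_1=\Pi_mh_1+Dv$, where
$$\|\Pi_mh_1\|+t^{-1}\|v\|\lesssim t^{-1/3}\|g\|_{Q_t}.$$
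The strain
$$g-g'-g''=Dv+\big(\Pi_mh_1+h-g''\big)$$
solves the equation of Step 1 with $\sigma=(A-A_0)(g'+g'')$. Apply (5.2) at the scale $\theta t$, where $\theta<c/2$, and use Poincaré's inequality for the potential of the bracket. With (5.3) we obtain
$$\mathcal X(\theta t)\le C\theta\,\mathcal X(t)+C_\theta\,t^{-1/3}[g]_t,$$
where $C$ is independent of $\theta$. Fix $\theta$ with $C\theta\le\frac12$.

*Step 4: iteration.* Let $t_j=\theta^jT$, and stop at the first $t_j$ below a large constant $t_*$. Successive minimisers differ by $O(\mathcal X(t_j))$. Therefore
$$[g]_{t_j}\lesssim[g]_T+\sum_{i\le j}\mathcal X(t_i)\lesssim[g]_T+t_*^{-1/3}\max_{i<j}[g]_{t_i}.$$
For large $t_*$ the last term can be absorbed. At the final scale, $|g(0)|\lesssim[g]_{t_j}\lesssim[g]_T$. ∎

**Lemma 5.4.** *Let $A$ be thin and coercive. The kernel of $K_A$ satisfies*
$$|K_A(x,y)|\lesssim\langle x-y\rangle^{-3}$$
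*and defines a bounded operator on each $Y_\delta$. For $\sigma\in Y_\delta$, the field $g=K_A\sigma$ is the only strain in $Y_\delta$ with $D^*(Ag-\sigma)=0$.*

*Proof.* For bounded $|x-y|$ the estimate follows from boundedness on $\ell^2$. Otherwise put $t=|x-y|/10$. If $\sigma$ is supported in $Q_t(y)$, Lemma 5.3 at $x$ gives $|K_A\sigma(x)|\lesssim t^{-3/2}\|\sigma\|$. By duality and symmetry, $\|K_A(\cdot,x)\|_{Q_t(y)}\lesssim t^{-3/2}$. Lemma 5.3 at $y$ then gives $|K_A(y,x)|\lesssim t^{-3}$.

To estimate $[K_A\sigma]_{x,t}$, split $\sigma$ at $Q_{2t}(x)$. Use the $\ell^2$ bound for the inner part and (5.1) for the outer part. The same tail estimate shows that $K_A\sigma$ is the pointwise limit of the solutions for truncated data, so it is a strain and solves the equation. Uniqueness follows from Lemma 5.3 with $T\to\infty$. ∎

For the perfect crystal we also need the leading term of the kernel. The corresponding upper bounds are due to [18].

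**Lemma 5.5.** *The matrix $A_0$ is positive definite on each $\mathbb G_\theta$. The convolution kernel of $K_0$ satisfies $K_0(x)=\mathsf K(x)+O(|x|^{-4})$ for $x\ne0$.*

*Proof.* The symbol of $K_0$ is $\hat D(\hat D^*A_0\hat D)^{-1}\hat D^*$. It is smooth on the punctured torus and depends only on the range of $\hat D(\xi)$. For $\xi=t\theta$ with $t>0$ small, this is the range of
$$\Phi(t,\theta)(a,p)=\Big(\frac{e^{it\theta\cdot\rho}-1}{it}\,a+e^{it\theta\cdot\rho}p_\beta-p_\alpha\Big)_{(\rho\alpha\beta)},\qquad p_0=0.$$
The matrix $\Phi$ is smooth up to $t=0$, where it is injective with range the complexification of $\mathbb G_\theta$. Coercivity gives $\Phi^*A_0\Phi\ge\gamma_0\Phi^*\Phi$, and this persists at $t=0$.

The symbol $\Phi(\Phi^*A_0\Phi)^{-1}\Phi^*$ is therefore smooth in $(t,\theta)$. Near the origin it equals $\hat{\mathsf K}(\xi/|\xi|)$ plus a remainder whose derivatives of order $j$ are $O(|\xi|^{1-j})$. The dyadic piece of the remainder at $|\xi|\sim t$ contributes $O\big(t^4(1+t|x|)^{-5}\big)$ to the kernel, and these contributions sum to $O(|x|^{-4})$. The parts of the two symbols away from the origin contribute rapidly decaying terms. ∎

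## 6. Proofs: Gluing and Regularity

Let $g,g_*\in Y$ be equilibria, with $g_*$ stable. Expanding $\nabla V(g)$ about $g_*$ and applying Lemma 5.4 with $A=\nabla^2V(g_*)$ gives
$$|g-g_*|(x)\lesssim\sum_y\langle x-y\rangle^{-3}|g-g_*|^2(y). \tag{6.1}$$
We also use the polarisation $P(g)=A_0g-\nabla V(g)$, familiar from micromechanics. It satisfies $P(0)=0$ and $\nabla P(0)=0$. By Lemma 5.4, every equilibrium $g\in Y$ satisfies
$$g=K_0P(g). \tag{6.2}$$

### 6.1. Loading and Proof of Theorem 2.3

**Lemma 6.1.** *Let $g$ be a $\gamma$-stable equilibrium with $\|g\|_Y\le M$, and put $A=\nabla^2V(g)$. For $|\tau|\le\tau_0(\gamma,M)$ there is a stable equilibrium $g_\tau=g+\varepsilon_\tau+\varphi_\tau$ with*
$$\|\varphi_\tau-\tau\varphi\|_Y\lesssim\tau^2,\qquad\varphi:=-K_A\big((A-A_0)\varepsilon\big).$$

*Proof.* The equilibrium equation is equivalent to
$$\varphi_\tau=-K_A\Big(\nabla V(g+\varepsilon_\tau+\varphi_\tau)-\nabla V(\varepsilon_\tau)-\nabla V(g)-A\varphi_\tau\Big).$$
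Since $V\in C^4$, the bracket equals
$$(A-A_0)\varepsilon_\tau+O\big(\tau^2|g|+|\tau||\varphi_\tau|+|\varphi_\tau|^2\big)$$
pointwise. Its Lipschitz constant in $\varphi_\tau$ is $O(|\tau|+|\varphi_\tau|)$. The contraction principle in a ball of $Y$ of radius $C|\tau|$ gives the solution and the expansion. Stability persists because $\|g_\tau-g\|_{\ell^\infty}\lesssim|\tau|$. ∎

*Proof of Theorem 2.3.* We may assume $\gamma\le\gamma_0$. The strain $g'=K_0P(\bar g)$ is bounded in $Y$. By (6.2) and (5.1),
$$|g'-g_x|(x)=\big|K_0\big(P(\bar g)-P(g_x)\big)(x)\big|\lesssim L^{-1}\log L+L^{-1/2}.$$
Hence $\|g'-\bar g\|_{\ell^\infty}\lesssim L^{-1/2}$. Interpolating with the bound in $Y$ gives $\|g'-\bar g\|_{Y_{1/4}}\lesssim L^{-1/4}$.

The field $A=\nabla^2V(g')$ is thin, and on $Q_L(x)$ it differs from $\nabla^2V(g_x)$ by $O(L^{-1/2})$. Lemma 5.2 with $X=\emptyset$ shows that $A$ is $\gamma/4$-coercive for large $L$.

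Since $D^*\nabla V(g')=D^*\big(P(\bar g)-P(g')\big)$, the strain $g=g'+h$ is an equilibrium if
$$h=-K_A\Big(P(\bar g)-P(g')+\big[\nabla V(g'+h)-\nabla V(g')-Ah\big]\Big).$$
The term in square brackets is $O(|h|^2)$ and has Lipschitz constant $O(|h|)$. The right side is thus a contraction on a ball of $Y_{1/4}$ of radius $CL^{-1/4}$. The iterates starting from $0$ stay bounded in $Y$, because $\||h|^2\|_Y\le\|h\|_{\ell^\infty}\|h\|_Y$. We obtain a $\gamma/8$-stable equilibrium $g$, bounded in $Y$, with
$$\lambda:=\|g-\bar g\|_{\ell^\infty}\lesssim L^{-1/4}.$$

Finally, apply (6.1) with $g_*=g_x$. Using $|g-\bar g|^2\le\lambda^{3/2}|g-\bar g|^{1/2}$ and (5.1), we find $\lambda\lesssim L^{-1}+\lambda^{3/2}$. Hence $\lambda\lesssim1/L$. ∎

### 6.2. First Decay Estimates

The following iteration is modelled on that of [12].

**Lemma 6.2.** *Let $\mathbb Z^3=\Omega_1\cup\Omega_2$ be a partition, and let $\varrho=\langle\operatorname{dist}(\cdot,X)\rangle$ for a set $X$. Let $g_1,g_2\in Y$ be stable equilibria such that $|g_1-g_2|(y)\lesssim1/\varrho(x)$ whenever $x,y$ lie in different parts and $|x-y|\le\varrho(x)/10$. Let $g\in Y$ be an equilibrium, and put $\tilde g=g-g_i$ on $\Omega_i$. If $\tilde g\to0$ as $\varrho\to\infty$, then $|\tilde g|\lesssim1/\varrho$.*

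*Proof.* Let $m(t)=\sup_{\varrho\ge t}|\tilde g|$. For $x\in\Omega_i$ with $\varrho(x)\ge2t$, use (6.1) with $g_*=g_i$.

The sites with $|x-y|>\varrho(x)/10$ contribute $O(1/t)$, by (5.1). At the remaining sites,
$$|g-g_i|^2\lesssim\varrho(x)^{-2}+m(t)^{3/2}|\tilde g|^{1/2}.$$
Hence $m(2t)\le C/t+Cm(t)^{3/2}$. For large $t$ the last term is at most $m(t)/4$, so $t\,m(t)$ is bounded. ∎

The strain $Ds$ is stable, being a pointwise limit of translates of $g^0$. Apply Lemma 6.2 with $g_1=Ds$, $g_2=0$ and $X=\partial H$. Since $Ds$ is supported in a slab, the hypothesis holds, and every straight dislocation satisfies
$$|g_H-1_HDs|\lesssim\langle\operatorname{dist}(\cdot,\partial H)\rangle^{-1}. \tag{6.3}$$

For kinks and corners take $X=\{0\}$. Near the dividing plane, (6.3) shows that the two straight dislocations differ by $O(1/|x|)$. Hence
$$\text{kinks and corners approach their straight dislocations at the rate }\langle x\rangle^{-1}. \tag{6.4}$$

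Now put
$$w=g^1-g^0,\qquad A_*=\nabla^2V(g^0),\qquad\omega=r^{-1}+1_{|x_2|\le r_0},$$
where $Ds=0$ for $|x_2|>r_0$. We claim that
$$|g^0|+|g^1|\lesssim\omega\lesssim\langle x_2\rangle^{-1},\qquad|w|\lesssim r^{-2}. \tag{6.5}$$
The first bound and the estimate $|w|\lesssim r^{-1}$ follow from (6.3). Summing (6.1) over $y_3$ gives
$$|w(x')|\lesssim\sum_{y'}\langle x'-y'\rangle^{-2}|w(y')|^2.$$
One substitution gives $|w|\lesssim r^{-2}\log r$, and a second gives $|w|\lesssim r^{-2}$.

Let $\Psi$ be a $C^2$ function with $\Psi(0)=0$ and $\nabla\Psi(0)=0$. Then $\Psi(g^1)-\Psi(g^0)=O(\omega r^{-2})$ is summable over a cross-section. The sum over $x_1$ telescopes, so
$$\sum_{x'}\big(\Psi(g^1)-\Psi(g^0)\big)=\sum_j\Psi(Ds(je_2)).$$
Set $q=P(g^1)-P(g^0)$ and $\mathsf M=\sum_{x'}q$. The choices $\Psi=V$ and $\Psi=P$, together with (2.1), give
$$\sum_{x'}\big(V(g^1)-V(g^0)\big)=0,\qquad\mathsf M-A_0\mathsf b\perp\mathbb G_{\rm hom}. \tag{6.6}$$

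### 6.3. Proof of Theorem 2.1

We treat $k^+$ at points with $x_3<0$. The other three cases are identical after exchanging the roles of $g^0,g^1$ or of the two half-spaces.

*Decay.* Use (6.1) with $g_*=g^0$, noting that $k^+-g^0=\tilde k^++1_{x_3\ge0}w$. Since
$$\sum_{y_3\ge0}\langle x-y\rangle^{-3}r(y)^{-4}\lesssim\sum_{y'}\big(\langle x'-y'\rangle+|x_3|\big)^{-2}\langle y'\rangle^{-4}\lesssim\langle x\rangle^{-2},$$
we obtain
$$|\tilde k^+(x)|\lesssim\langle x\rangle^{-2}+\sum_y\langle x-y\rangle^{-3}|\tilde k^+(y)|^2.$$
The same inequality holds for $x_3\ge0$. Starting from (6.4), one substitution gives the rate $\langle x\rangle^{-2}\log\langle x\rangle$, and a second gives $\langle x\rangle^{-2}$.

*Leading term.* Put $R(x)=\langle x\rangle^{-2}\langle x_2\rangle^{-1}\log\langle x\rangle$. By (6.2), for $x_3<0$,
$$\tilde k^+(x)=K_0(1_{y_3\ge0}\,q)(x)+K_0p(x),\qquad|p(y)|\lesssim\omega(y)\langle y\rangle^{-2}.$$
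We will use the elementary bounds
$$\sum_y\langle x-y\rangle^{-3}\omega(y)\lesssim\frac{\log\langle x_2\rangle}{\langle x_2\rangle},\qquad\sum_{|y'|\le t}\omega\lesssim t\quad(t\ge1).$$

In $K_0p$, the sites with $|y|\le|x|/2$ contribute $O(\langle x\rangle^{-3}\log\langle x\rangle)$, and the others contribute $O(R(x))$. In the term with $q$, the sites with $|y'|>|x|/2$ also contribute $O(R(x))$.

For $|y'|\le|x|/2$ and $y_3\ge0$, Lemma 5.5 gives
$$K_0(x-y)=K_0(x-y_3e_3)+O\big(\langle y'\rangle(|x|+y_3)^{-4}\big).$$
The error, summed against $|q|\lesssim\omega r^{-2}$, is $O(\langle x\rangle^{-3}\log\langle x\rangle)$. Completing the sum of $q$ to all $y'$ costs $O(\langle x\rangle^{-3})$. In all four cases we conclude that
$$\tilde k^\pm=\pm J+O(R),\qquad J(x)=\begin{cases}\ \ \sum_{t\ge0}K_0(x-te_3)\mathsf M,&x_3<0,\\ -\sum_{t<0}K_0(x-te_3)\mathsf M,&x_3\ge0.\end{cases} \tag{6.7}$$
The symmetric matrix $\mathsf K(x)$ annihilates $\mathbb G_{\rm hom}^\perp$. Lemma 5.5 and (6.6) therefore give $J=k^{\rm lin}+O(|x|^{-3})$.

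*Sharpness.* If $k^{\rm lin}$ vanished, differentiation in $x_3$ would give $\mathsf KA_0\mathsf b=0$ away from the origin. The bounded symbol $\hat{\mathsf K}(\theta)A_0\mathsf b$ would then be constant. At $\theta=e_2$ it equals $\mathsf b$, because $\mathsf b\in\mathbb G_{e_2}$. At $\theta=e_1$ it lies in $\mathbb G_{e_1}$, which does not contain $\mathsf b$. This is a contradiction. ∎

### 6.4. Proof of Theorem 2.4

By (6.3) and (6.4), every local model is bounded by $C\langle x_2\rangle^{-1}$. Hence $\|\bar g\|_Y\lesssim1$. There are finitely many models up to translation, so they are uniformly stable.

Take $L=N/10$, and let $g_x$ be the model used to define $\bar g(x)$. We must compare $g_x(y)$ with $g_y(y)$ when $y\in Q_L(x)$ and the two models belong to different jumps or vertices.

For lines, $y_3$ then lies between the two jumps, at distance $\gtrsim N$ from each. Both models differ from $g^{\eta(y_3)}$ at $y$ by $O(N^{-2})$.

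For loops, $y$ is at distance $\gtrsim N$ from both vertices. If $\operatorname{dist}(y,\partial\Sigma)\ge N/10$, both models differ from $1_\Sigma Ds$ at $y$ by $O(1/N)$. Otherwise $y$ is near the edge joining the two vertices, and both models differ at $y$ by $O(1/N)$ from the straight dislocation along that edge.

Theorem 2.3 now gives the equilibrium, and Lemma 6.1 gives its persistence under load. ∎

## 7. Proofs: Kink Pairs

This section proves Theorem 2.2. We use the notation
$$a=k^+-g^1,\qquad c=k^-(\cdot-de_3)-g^1,\qquad\bar g_d=g^0+h_d=g^1+a+c.$$
By Theorem 2.1 and (6.5),
$$|a|\lesssim\varrho_a^{-2},\qquad|c|\lesssim\varrho_c^{-2},\qquad\text{where}\quad\varrho_a=r+(x_3)_+,\quad\varrho_c=r+(d-x_3)_+ .$$
Moreover,
$$h_d=1_{0\le x_3<d}\,w+\tilde k^++\tilde k^-(\cdot-de_3). \tag{7.1}$$
Thus $h_d\in\mathcal H$, with $\|h_d\|^2\lesssim d$ and $|h_d|\lesssim r^{-2}$.

### 7.1. Existence and Index

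Let $A_d=\nabla^2V(\bar g_d)$ and $A^\pm=\nabla^2V(k^\pm)$. These fields are uniformly thin. On cubes of fixed size far from both $0$ and $de_3$, the strain $\bar g_d$ is close to $g^0$ or to $g^1$. Lemma 5.2 therefore provides $\gamma,m,t,C$, independent of $d$, such that
$$\langle A_dh,h\rangle\ge\gamma\|h\|^2-C\|(1-\Pi_m)h\|^2_{Q_t\cup Q_t(de_3)}. \tag{7.2}$$
The same argument for $A^\pm$ shows that their negative spectral subspaces $\mathcal N^\pm\subset\mathcal H$ have finite dimension.

Let $z_d\in\mathcal H$ be unit vectors, with $d\to\infty$. Along a subsequence, $z_d\rightharpoonup z^+$ and $z_d(\cdot+de_3)\rightharpoonup z^-$. Put $z_d'=z_d-z^+-z^-(\cdot-de_3)$. The last term in (7.2) tends to zero for $h=z_d'$. Since $A_d\to A^+$ and $A_d(\cdot+de_3)\to A^-$ pointwise and boundedly, we obtain
$$\begin{aligned}1&=\|z^+\|^2+\|z^-\|^2+\|z_d'\|^2+o(1),\\ \langle A_dz_d,z_d\rangle&\ge\langle A^+z^+,z^+\rangle+\langle A^-z^-,z^-\rangle+\gamma\|z_d'\|^2+o(1).\end{aligned} \tag{7.3}$$

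If $\langle A_dz_d,\cdot\rangle\to0$ in $\mathcal H^*$, then $z^\pm$ lie in the kernels of the Hessians at $k^\pm$ and so vanish. This contradicts (7.3). Hence the Hessians at $\bar g_d$ are uniformly invertible for large $d$.

For large $d$ these Hessians are negative definite on $\mathcal N^+\oplus\mathcal N^-(\cdot-de_3)$. If $z_d$ is orthogonal to this space, then $z^\pm\perp\mathcal N^\pm$, and (7.3) shows that $\langle A_dz_d,z_d\rangle$ is eventually positive. The index is therefore $\dim\mathcal N^++\dim\mathcal N^-$.

Since $g^1$, $g^1+a$ and $g^1+c$ are equilibria, the first variation $\delta\mathcal E_0(h_d)$ is represented by the field
$$\nabla V(g^1+a+c)-\nabla V(g^1+a)-\nabla V(g^1+c)+\nabla V(g^1)=O(|a||c|).$$
Its $\ell^2$ norm is $O(d^{-3/2})$, because $\sum\varrho_a^{-4}\varrho_c^{-4}\lesssim d^{-3}$. The load changes the first variation at $h_d$ by $O(|\tau|\|h_d\|)$ and the second variation by $O(|\tau|)$.

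The second variation is uniformly Lipschitz near $h_d$. For large $d_0$ and small $c_0$, the inverse function theorem therefore gives $h_{d,\tau}$ with the stated estimate and index. Taylor expansion about this critical point gives
$$\mathcal E_\tau(h_{d,\tau})=\mathcal E_\tau(h_d)+O(d^{-3}+\tau^2d). \tag{7.4}$$

### 7.2. The Terms Linear in $d$

Define, site by site,
$$\mathsf B(h)=V(g^0+h)-V(g^0)-\nabla V(g^0)\cdot h,\qquad\mathsf N(h)=\nabla V(g^0+h)-\nabla V(g^0)-A_*h.$$
Let $\dot g=\varepsilon+\varphi$, with $\varphi$ given by Lemma 6.1 for $g=g^0$. It is independent of $x_3$ and satisfies $D^*(A_*\dot g)=0$.

**Lemma 7.1.** *We have $\sum_{x'}\mathsf B(w)=0$ and $\sum_{x'}\mathsf N(w)\cdot\dot g=-f$.*

*Proof.* We first prove an orthogonality relation. Let $\sigma,h\in Y$ be independent of $x_3$, with $D^*\sigma=0$ and $h=Dv$. Suppose that one of them is $O(r^{-2})$. We claim that
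$$\sum_{x'}\sigma\cdot h=0. \tag{7.5}$$
The difference $\partial_3v$ is constant and belongs to $Y$, so it vanishes. On a planar annulus $\{r\sim t\}$, the product of the $\ell^2$ norms of $\sigma$ and $h$ is $O(t^{1/2}t^{-1})$. Thus the sum converges absolutely. Test $D^*\sigma=0$ with $\chi(x'/t)(v-c_t)$, where $\chi$ is a cut-off and $c_t$ is the mean of $v$ on the annulus. By Poincaré's inequality the cut-off error is $O(t^{-1/2})$. This proves (7.5).

The first identity of the lemma follows from (6.6) and from (7.5) for the pair $(\nabla V(g^0),w)$. For the second, put $\sigma=\nabla V(g^1)-\nabla V(g^0)=A_0w-q$. Then
$$\mathsf N(w)\cdot\dot g=\sigma\cdot\varphi-(A_*\dot g-A_0\varepsilon)\cdot w-q\cdot\varepsilon .$$
The first two terms sum to zero by (7.5). The last sums to $-\mathsf M\cdot\varepsilon=-f$, by (6.6). ∎

By Lemma 6.1, $g^0_\tau=g^0+\tau\dot g+O(\tau^2)$ uniformly. The first two derivatives of the summand in (2.4) with respect to $g^0_\tau$ are $O(|h|^2)$. Hence
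$$\mathcal E_\tau(h_d)=\mathcal E_0(h_d)+\tau\sum_x\mathsf N(h_d)\cdot\dot g+O(\tau^2d).$$
By (7.1) and $\sum_xr^{-2}\langle x\rangle^{-2}<\infty$, the field $\mathsf N(h_d)-1_{0\le x_3<d}\mathsf N(w)$ is bounded in $\ell^1$. Lemma 7.1 now gives
$$\mathcal E_\tau(h_d)=\mathcal E_0(h_d)-f\tau d+O(|\tau|+\tau^2d). \tag{7.6}$$

The same summability shows that
$$E:=\sum_x\Big(\mathsf B(k^+-g^0)-1_{x_3\ge0}\mathsf B(w)\Big)+\sum_x\Big(\mathsf B(k^--g^0)-1_{x_3<0}\mathsf B(w)\Big)$$
converges absolutely. Since $1_{x_3\ge0}+1_{x_3<d}-1=1_{0\le x_3<d}$ and $\sum_{x'}\mathsf B(w)=0$, we have the exact identity
$$\mathcal E_0(h_d)=E+I,\qquad I=\sum_x\Big(V(g^1+a+c)-V(g^1+a)-V(g^1+c)+V(g^1)\Big). \tag{7.7}$$

### 7.3. The Interaction

It remains to show that
$$I=-\frac\Gamma{2d}+O(d^{-2}\log^2d). \tag{7.8}$$

*Step 1: potentials.* The strain $a$ has a potential $v_a$ with $|v_a|\lesssim\varrho_a^{-1}$. Indeed, two points of $\{\varrho_a\ge t\}$ can be joined by moving each outwards in $x'$ to a distance $T$ from the axis, and connecting them at that distance. Letting $T\to\infty$ shows that any potential has oscillation $O(1/t)$ on this set. Likewise $c=Dv_c$ with $|v_c|\lesssim\varrho_c^{-1}$.

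We will test equations with cut-off multiples of such potentials. This is legitimate because, for fixed $d$, truncation at radius $T$ causes an error bounded by
$$T^{-1}\sum_{|x|\sim T}\big(\varrho_a^{-2}\varrho_c^{-1}+\varrho_a^{-1}\varrho_c^{-2}\big)=O(T^{-1}\log T).$$

*Step 2: reciprocity.* The stresses
$$\sigma_a=\nabla V(g^1+a)-\nabla V(g^1),\qquad\sigma_c=\nabla V(g^1+c)-\nabla V(g^1)$$
satisfy $D^*\sigma_a=D^*\sigma_c=0$. The summand of $I$ equals $\sigma_a\cdot c+O(|a||c|^2)$, and it also equals $\sigma_c\cdot a+O(|a|^2|c|)$.

Let $\chi=\chi(x_3)\in[0,1]$ equal $1$ for $x_3\le d/3$ and $0$ for $x_3\ge2d/3$, with $|\chi'|\lesssim1/d$. Weight the first expression by $\chi$ and the second by $1-\chi$. On the support of $\chi$ we have $\varrho_c\gtrsim r+d+|x_3|$, so
$$\sum_x\chi|a||c|^2\lesssim\sum_{x'}r^{-2}(r+d)^{-3}\lesssim d^{-3}\log d.$$
The other error is symmetric. Testing the equation for $\sigma_a$ with $\chi v_c$, and that for $\sigma_c$ with $(1-\chi)v_a$, we obtain
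$$I=\langle\sigma_c,Z_\chi v_a\rangle-\langle\sigma_a,Z_\chi v_c\rangle+O(d^{-3}\log d). \tag{7.9}$$
Both sums are supported in the slab $d/4\le x_3\le3d/4$.

*Step 3: replacement by linear fields.* Put
$$a^0=-\sum_{t<0}K_0(\cdot-te_3)\mathsf M,\qquad c^0=-\sum_{t\ge d}K_0(\cdot-te_3)\mathsf M.$$
These strains obey the same bounds as $a$ and $c$, so they have potentials $v_a^0,v_c^0$ as in Step 1.

In the slab, write $\lambda=d+r$. By (6.7) and $\sigma_a=A_0a+O(\omega|a|)$,
$$|a-a^0|+|\sigma_a-A_0a^0|\lesssim\lambda^{-2}\langle x_2\rangle^{-1}\log\lambda.$$
Summing the estimate for $a-a^0$ in the $x_2$-direction, away from the glide plane, gives
$$|v_a-v_a^0|\lesssim\lambda^{-2}\log^2\lambda.$$
The same estimates hold for $c$. Replacing all fields in (7.9) by their linear counterparts therefore costs at most
$$C\sum_{x'}\Big(\lambda^{-3}\langle x_2\rangle^{-1}\log\lambda+\lambda^{-4}\log^2\lambda\Big)\lesssim d^{-2}\log^2d.$$

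*Step 4: evaluation.* The linear fields satisfy
$$D^*\big(A_0a^0+1_{x'=0,\,x_3<0}\,\mathsf M\big)=0,\qquad D^*\big(A_0c^0+1_{x'=0,\,x_3\ge d}\,\mathsf M\big)=0.$$
Test the first equation with $\chi v_c^0$ and the second with $\chi v_a^0$, and subtract. The bulk terms cancel because $A_0$ is symmetric. This leaves
$$\langle A_0c^0,Z_\chi v_a^0\rangle-\langle A_0a^0,Z_\chi v_c^0\rangle=\sum_{t<0}\mathsf M\cdot c^0(te_3)=-\sum_{t<0}\sum_{t'\ge d}\mathsf M\cdot K_0\big((t-t')e_3\big)\mathsf M.$$
By Lemma 5.5, (6.6) and (2.2), the right side equals
$$-\sum_{j>d}(j-d)\big(\Gamma j^{-3}+O(j^{-4})\big)=-\frac\Gamma{2d}+O(d^{-2}).$$
This proves (7.8). Combining (7.4), (7.6), (7.7) and (7.8) gives (2.5). ∎

## Appendix A. Proof of Theorem 3.3

### A.1. Slip Patterns

Here $A_0$ is the identity and $K_0$ is the orthogonal projection onto $\mathcal H$. We identify a bounded function $\sigma$ on the glide plane with a field on the *crossing bonds*, which join the layers $x_2=0$ and $x_2=1$.

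The strain $K_0\sigma$ has the potential $\sum_y\sigma(y)\nu(\cdot-y)$, where $\nu(x)=G(x-e_2)-G(x)$. Recall that
$$G(x)=\int_0^\infty\prod_{i=1}^3p_t(x_i)\,dt,$$
where the heat kernel $p_t$ on $\mathbb Z$ is even and strictly decreasing in $|x_i|$. It follows that $\nu$ is odd under $x_2\mapsto1-x_2$ and positive for $x_2\ge1$. Its sum over the layer $x_2=j\ge1$ is $\int_0^\infty(p_t(j-1)-p_t(j))\,dt=\frac12$.

On crossing bonds, $K_0\sigma=\mu*\sigma$, where $\mu(y)=2(G(y)-G(y+e_2))$ is a positive probability distribution with the symmetries of the square. The equation for $G$ at the origin gives $\mu(0)=\frac13$. The numbers $\mu_j=\mu(je_3)$ decrease, and Lemma 5.5 gives
$$\mu_j=\frac1{4\pi j^3}+O(j^{-4}).$$

Suppose that $0\le\sigma\le1$. On a non-crossing bond, $K_0\sigma$ is, up to sign, the integral of $\sigma$ against the difference of two strictly positive measures of mass $\frac12$. Its modulus is therefore bounded by a number smaller than $\frac12$. This number depends only on the layer and the direction of the bond, and tends to zero as $|x_2|\to\infty$ by Lemma 5.4. Hence, for some $c_1>0$ independent of $\sigma$,
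$$|K_0\sigma|\le\tfrac12-c_1\qquad\text{on non-crossing bonds}. \tag{A.1}$$

### A.2. The Elementary Cores

Let $\sigma=1_\Sigma$, where $\Sigma$ is a half-plane, a half-plane with one step, a quadrant, or the complement of a quadrant. Each site is the vertex of a closed quadrant on which $\sigma$ is constant. The $\mu$-mass of a closed quadrant with vertex at the origin exceeds $\mu(0)+\frac14(1-\mu(0))=\frac12$.

Together with (A.1), this bounds $|K_0\sigma-\sigma|$ by a constant smaller than $\frac12$ on all bonds. So $K_0\sigma$ is an equilibrium whose Hessian is the identity, both for $\psi$ and for its smooth modification. The limits required in Section 2.4 follow from Lemma 5.4 and (5.1). Assumptions 1 and 2 are immediate.

For the index-one state, give $\sigma$ the value $\frac12$ at the site $y_*$ of the step. This pattern is the average of two stable kinks, so all other bonds remain in the quadratic range. The symmetry $\sigma(2y_*-y)=1-\sigma(y)$ gives $(\mu*\sigma)(y_*)=\frac12$, where the derivative of the smooth potential vanishes. Hence $K_0\sigma$ is an equilibrium, with Hessian
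$$\|h\|^2-\big(1-\psi''(\tfrac12)\big)h(y_*)^2.$$
The maximum of $h(y_*)^2/\|h\|^2$ over $\mathcal H$ is $\mu(0)=\frac13$. The Hessian is therefore nondegenerate of index one when $\psi''(\frac12)<-2$.

### A.3. The Barrier

We return to the potential with the cusp. Let $\sigma^0=1_{x_1\le0}$, so that $g^0_\tau=K_0\sigma^0+\varepsilon_\tau$. Let $\zeta$ be a finitely supported integer function on the glide plane, and put $\sigma=\sigma^0+\zeta$ and $m(\zeta)=\sum\zeta$.

Using the parabola centred at $\sigma$ on each bond gives
$$\mathcal E_\tau(h)\le\mathcal Q(h,\zeta):=\tfrac12\|h-K_0\zeta\|^2+F(\zeta)-\tau m(\zeta), \tag{A.2}$$
where
$$F(\zeta)=\tfrac14\sum_{x,y}\mu(x-y)\Big((\sigma(x)-\sigma(y))^2-(\sigma^0(x)-\sigma^0(y))^2\Big).$$
Along a glide path, equality holds in (A.2) whenever $\sigma$ is a nearest integer to $g^0_\tau+h$ on every crossing bond. We call such $\zeta$ *active*.

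*A rearrangement inequality.* We claim that
$$F(\zeta)\ge F_{m(\zeta)_+},\qquad F_m:=\sum_{j\ge1}\mu_j\min(j,m), \tag{A.3}$$
with equality for the rows $\zeta_m=1_{x_1=1,\ 0\le x_3<m}$.

Write points of the glide plane as $(i,z)$, and let $\eta(z)=\sum_i\zeta(i,z)$. Since $t^2\ge|t|$ for integers,
$$\sum_i\big(\sigma(i+l,z+j)-\sigma(i,z)\big)^2\ge|\eta(z+j)-\eta(z)-l|.$$
For $\sigma^0$ the left side equals $|l|$. The terms $l$ and $-l$ therefore make a nonnegative joint contribution to $F$. Keeping only $l=0$, we obtain
$$F(\zeta)\ge\tfrac12\sum_{j\ge1}\mu_j\sum_z|\eta(z+j)-\eta(z)|.$$
The right side is additive over the level sets of $\eta$.

For a set of $m$ integers, let $n_j$ count the pairs at distance $j$. The set contributes $\sum_j\mu_j(m-n_j)$. Listing its elements in order shows that $\sum_{j\le N}n_j\le\sum_{j\le N}(m-j)_+$ for every $N$. Since $\mu_j$ decreases, summation by parts shows that the contribution is at least $F_m$.

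The positive level sets of $\eta$ have total size at least $m(\zeta)$, and $F_m$ is increasing and subadditive. This proves (A.3). For $\zeta_m$, every inequality used is an equality.

Put $H_m=F_m-\tau m$. Since $F_m=\sum_jj\mu_j-(8\pi m)^{-1}+O(m^{-2})$, the sequence $H_m$ is maximal at some $m_*$ of order $\tau^{-1/2}$, and
$$H_{m_*}=\sum_{j\ge1}j\mu_j-\sqrt{\frac\tau{2\pi}}+O(\tau). \tag{A.4}$$

*Upper bound.* Join the points $K_0\zeta_m$, $m=0,1,2,\dots$, by straight segments until $H_m<0$. By (A.1) this is a glide path for small $\tau$. Each segment has squared length $\mu(0)=\frac13$. Applying (A.2) with the nearer endpoint gives $\mathcal E_\tau\le H_{m_*}+\frac1{24}$ along the path.

*Lower bound.* At each point of a glide path there are finitely many active patterns. Any two are connected by changing one bond at a time. At nearby points, every active pattern is among these.

At the start of the path $m(\zeta)=0$. At its end, (A.2) and (A.3) give $m(\zeta)>F_1/\tau>m_*+1$ for small $\tau$. Consider the times at which some active pattern has $m\le m_*$, and the times at which some active pattern has $m\ge m_*+1$. These two sets are closed and nonempty and cover the path, so they intersect.

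At a common time there are active patterns $\zeta$ and $\zeta'=\zeta+1_{\{y\}}$ with $m(\zeta)=m_*$. Since $\|K_0(\zeta'-\zeta)\|^2=\frac13$ and $H_{m_*+1}\ge H_{m_*}-\tau$, we have there
$$\mathcal E_\tau(h)=\tfrac12\big(\mathcal Q(h,\zeta)+\mathcal Q(h,\zeta')\big)\ge\tfrac12(H_{m_*}+H_{m_*+1})+\tfrac1{24}\ge H_{m_*}+\tfrac1{24}-\tfrac\tau2.$$
Together with the upper bound and (A.4), this proves the theorem. ∎

## References

[1] R. Alicandro, L. De Luca, A. Garroni and M. Ponsiglione. Metastability and dynamics of discrete topological singularities in two dimensions: a Γ-convergence approach. *Arch. Ration. Mech. Anal.* 214, 2014.

[2] S. Angenent. The shadowing lemma for elliptic PDE. In *Dynamics of Infinite Dimensional Systems*, Springer, 1987.

[3] M. P. Ariza and M. Ortiz. Discrete crystal elasticity and discrete dislocations in crystals. *Arch. Ration. Mech. Anal.* 178, 2005.

[4] S. N. Armstrong and C. K. Smart. Quantitative stochastic homogenization of convex integral functionals. *Ann. Sci. Éc. Norm. Supér.* 49, 2016.

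[5] S. Aubry and G. Abramovici. Chaotic trajectories in the standard map. The concept of anti-integrability. *Physica D* 43, 1990.

[6] M. Avellaneda and F.-H. Lin. Compactness methods in the theory of homogenization. *Comm. Pure Appl. Math.* 40, 1987.

[7] X. Blanc, M. Josien and C. Le Bris. Precised approximations in elliptic homogenization beyond the periodic setting. arXiv:1812.07220.

[8] J. Braun and T. Hudson. On the linearised force balance condition in the analysis of atomistic dislocation models. arXiv:2609.39642.

[9] J. Braun, T. Hudson and C. Ortner. Asymptotic expansion of the elastic far-field of a crystalline defect. *Arch. Ration. Mech. Anal.* 245, 2022.

[10] L. M. Brown. A proof of Lothe's theorem. *Phil. Mag.* 15, 1967.

[11] S. Conti, A. Garroni and M. Ortiz. A discrete crystal model in three dimensions: the line-tension limit for dislocations. arXiv:2407.15400.

[12] V. Ehrlacher, C. Ortner and A. V. Shapeev. Analysis of boundary conditions for crystal defect atomistic simulations. *Arch. Ration. Mech. Anal.* 222, 2016.

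[13] J. D. Eshelby. The interaction of kinks and elastic waves. *Proc. R. Soc. Lond. A* 266, 1962.

[14] J. P. Hirth and J. Lothe. *Theory of Dislocations*. Second edition, 1982.

[15] T. Hudson and C. Ortner. Existence and stability of a screw dislocation under anti-plane deformation. *Arch. Ration. Mech. Anal.* 213, 2014.

[16] T. Hudson and C. Ortner. Analysis of stable screw dislocation configurations in an anti-plane lattice model. *SIAM J. Math. Anal.* 47, 2015.

[17] M. Koslowski, A. M. Cuitiño and M. Ortiz. A phase-field theory of dislocation dynamics, strain hardening and hysteresis in ductile single crystals. *J. Mech. Phys. Solids* 50, 2002.

[18] D. Olson and C. Ortner. Regularity and locality of point defects in multilattices. *Appl. Math. Res. Express*, 2017.

[19] D. Olson, C. Ortner, Y. Wang and L. Zhang. Elastic far-field decay from dislocations in multilattices. arXiv:1910.12269.

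[20] L. Pizzagalli et al. Theoretical study of kinks on screw dislocation in silicon. arXiv:0804.3002.

[21] G. Po et al. A phenomenological dislocation mobility law for bcc metals. arXiv:1608.01392.

[22] A. Seeger and P. Schiller. Bildung und Diffusion von Kinken als Grundprozess der Versetzungsbewegung bei der Messung der inneren Reibung. *Acta Metall.* 10, 1962.

[23] X. Wei, J. Braun, Y. Wang and L. Zhang. Higher-order boundary conditions for atomistic dislocation simulations. arXiv:2510.04751.
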